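\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\title[The zero--infinity law for Lagrange value 3]{A short proof of the zero--infinity law for irrationals with Lagrange value exactly 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moreira, Erazo and Angelini determined all the generalized Hausdorff measures of the set $k^{-1}(3)$ of irrationals with Lagrange value $3$, and of its subset of attainable numbers. We give a short proof of their theorem which assumes only textbook properties of continued fractions. The upper bound comes from compactness and a counting recursion based on one substitution, with no use of Sturmian or Christoffel words. The lower bound comes from a coin-tossing measure.
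\end{abstract}

\maketitle

\section{Introduction}

Many sets arising in Diophantine approximation have Hausdorff dimension zero, and their sizes can only be compared on a scale finer than that of power functions. A \emph{dimension function} is a nondecreasing, right continuous function $h:(0,\infty)\to(0,\infty)$ which tends to $0$ at $0$. With the convention $h(0)=0$, the associated \emph{generalized Hausdorff measure} of $E\subset\R$ is
\[
\cH^h(E)=\lim_{\delta\to0}\inf\Big\{\sum_i h(\diam U_i): E\subset\bigcup_iU_i,\ \diam U_i<\delta\Big\}.
\]
One would like to know $\cH^h(E)$ for every $h$. For the Liouville numbers this was achieved by Olsen and Renfro \cite{OR}.

The set considered here lies among the badly approximable numbers. The \emph{Lagrange value} of an irrational number $x$ is
\[
k(x)=\sup\Big\{c>0:\Big|x-\frac pq\Big|<\frac1{cq^2}\text{ for infinitely many }\frac pq\in\Q\Big\}.
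\]
By Markov's theorem only countably many $x$ have $k(x)<3$ (see \cite{Bombieri,CF}). The set $k^{-1}(3)$ is uncountable, but its Hausdorff dimension is zero (see \cite{Moreira}, and \cite{SS} for an approach through hyperbolic geometry). Moreira, Erazo and Angelini \cite[Theorem 1.1]{MEA} found all the generalized Hausdorff measures of this set and of its subset $A_3$ of attainable numbers. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
Let $h$ be a dimension function.
\begin{enumerate}
\item If
\[
\limsup_{\varepsilon\to0}\frac{\log h(\varepsilon)}{\log\varepsilon}=0,
\]
then neither $A_3$ nor $k^{-1}(3)$ has $\sigma$-finite $\cH^h$ measure.
\item If
\[
\limsup_{\varepsilon\to0}\frac{\log h(\varepsilon)}{\log\varepsilon}>0,
\]
then $\cH^h(k^{-1}(3))=0$.
\end{enumerate}
In particular, $\cH^h(A_3)=\cH^h(k^{-1}(3))$ for every $h$.
\end{theorem}

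\begin{definition}
The set $A_3$ of \emph{attainable} numbers consists of the $x\in k^{-1}(3)$ such that $|x-\frac pq|\le\frac1{3q^2}$ for infinitely many rationals $\frac pq$.
\end{definition}

The proof of (2) in \cite{MEA} relies on two results of Erazo, Guti\'errez-Romo, Moreira and Roma\~na \cite[Theorem 1.1 and Corollary 3.13]{EGMR}. The first says that, for $n\ge68$, the sequences with Markov value at most $3+6^{-3n}$ have the same factors of length $n$ as those with Markov value at most $3$. The second says that there are at most $9n^3$ such factors. They rest on a renormalization algorithm and on the description of these factors by Christoffel words. One could also deduce (2) from Moreira's theorem on continuity of dimension \cite{Moreira}. We use none of these results. We replace the first by compactness and the second by a subexponential bound, which is much easier to prove and still suffices for the covering by blocks used in \cite{MEA}.

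The lemmas leading to this bound adapt classical ideas. Lemma~\ref{lem:criterion} is a form of Markov's condition, and Lemmas~\ref{lem:triples} and~\ref{lem:substitution} are variants of steps in Bombieri's reduction of exponents \cite[Lemmas 11 and 14]{Bombieri}; see also \cite[Section 2.1]{EGMR}. There are two savings. We work directly with the digits $1$ and $2$, so we never have to show that they come in pairs. We also make no attempt to classify the sequences: one reduction step gives a recursion for the number of factors, and nothing more is needed.

For (1) we use numbers of the form $[0;1^{e_1},2,2,1^{e_2},2,2,\dots]$, as in \cite{MEA}, but we allow only two values for each $e_i$, both odd. Attainability then takes one comparison instead of an analysis of cases. The standard mass distribution argument \cite[Chapter 4]{Falconer} gives non-$\sigma$-finiteness directly. It replaces the covering lemma that \cite{MEA} adapts from \cite{MM}, the recursive choice of the number of branches, and the passage to a second dimension function.

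The finer results of \cite{MEA} on smaller sets, such as the non-attainable numbers, depend on sharp polynomial counts and are not considered here.

\section{Preliminaries}

\subsection{Continued fractions}

For a nonempty word $P=c_1c_2\dots$ of positive integers, finite or infinite, we write $[P]=[c_1;c_2,\dots]$. The reversal of $P$ is denoted by $P^T$, its length by $|P|$, and exponents denote repetition. A \emph{factor} is a finite word of consecutive digits. The facts in this subsection are standard (see \cite{CF,LMMR}).

We compare continued fractions by the \emph{alternating rule}. Suppose that $P$ and $Q$, not both finite, first differ at position $j$, where $P$ has the larger digit. Then $[P]>[Q]$ if $j$ is odd, and $[P]<[Q]$ if $j$ is even.

For an irrational $x=[a_0;a_1,a_2,\dots]$ with convergents $p_n/q_n$, put
\[
\lambda_n(x)=[a_n;a_{n+1},\dots]+[0;a_{n-1},\dots,a_1].
\]
Perron's formulas state that
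\begin{equation}\label{eq:perron}
\Big|x-\frac{p_n}{q_n}\Big|=\frac1{\lambda_{n+1}(x)\,q_n^2},\qquad k(x)=\limsup_{n\to\infty}\lambda_n(x).
\end{equation}
For a bi-infinite sequence $\underline a$ we define $\lambda_n(\underline a)$ in the same way, with the second continued fraction now infinite. The value of $\lambda$ at a given digit does not depend on the direction in which the sequence is read. Its value at the displayed $2$ of $P^T\,12\,Q$ is
\begin{equation}\label{eq:identity}
2+\frac1{[Q]}+\frac1{1+1/[P]}=3+\frac1{[Q]}-\frac1{[P]+1}.
\end{equation}

We need two estimates for distances. If the irrationals $x$ and $y$ share the digits $a_0,\dots,a_n$, then
\begin{equation}\label{eq:close}
|x-y|\le\frac1{q_n(q_n+q_{n-1})}\le2^{-n}.
\end{equation}
If $x=[0;a_1,a_2,\dots]$ and $y=[0;b_1,b_2,\dots]$ have all their digits in $\{1,2\}$ and first differ at position $n$, then
\begin{equation}\label{eq:far}
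|x-y|>3^{-2n-1}.
\end{equation}
Indeed, the tails $x_j=[a_j;a_{j+1},\dots]$ and $y_j=[b_j;b_{j+1},\dots]$ lie in $(1,3)$, so $|x_n-y_n|>1/3$, while $|x-y|=|x_n-y_n|/\prod_{j=1}^nx_jy_j$.

\subsection{The subshift $\Sigma_3$}

Let
\[
\Sigma_3=\{\underline a\in\{1,2\}^{\Z}:\lambda_n(\underline a)\le3\text{ for all }n\in\Z\}.
\]
This set is invariant under the shift and under reversal. Equalities between bi-infinite words are understood up to a shift.

\begin{lemma}\label{lem:compactness}
Let $k(x)\le3$ and $m\ge1$. From some position on, every factor of length $m$ of the expansion of $x$ is a factor of an element of $\Sigma_3$.
\end{lemma}

\begin{proof}
Since $\lambda_n(x)>a_n$, we have $a_n\le3$ for large $n$. Then $\lambda_n(x)>a_n+1/4$, and so $a_n\le2$, for large $n$. The expansion thus has finitely many distinct factors of length $m$, and it suffices to treat a factor $w$ which occurs infinitely often. Shift the successive occurrences of $w$ to the origin and pass to a subsequence that converges digit by digit. The limit $\underline b\in\{1,2\}^\Z$ contains $w$. Each $\lambda_i(\underline b)$ is a limit of values $\lambda_n(x)$ with $n\to\infty$, hence is at most $3$.
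\end{proof}

\begin{lemma}\label{lem:criterion}
For $\underline a\in\{1,2\}^\Z$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\underline a\in\Sigma_3$.
\item[(b)] Whenever $\underline a$ or $\underline a^T$ is written as $P^T\,12\,Q$, we have $[P]\le[Q]-1$.
\item[(c)] Every occurrence of $12$ in $\underline a$ or $\underline a^T$ is the middle of a factorization $L^T\,1122\,R$ with $[R]\le[L]$.
\end{enumerate}
In particular, the elements of $\Sigma_3$ contain neither $121$ nor $212$, and $\Sigma_3$ is invariant under exchanging the digits $1$ and $2$.
\end{lemma}

\begin{proof}
At a digit $1$, and at the middle digit of $222$, we always have $\lambda<3$. Any other digit is a $2$ next to a $1$, so \eqref{eq:identity} shows that (a) and (b) are equivalent. As $[P],[Q]\in(1,3)$, the inequality in (b) forces $P=1L$ and $Q=2R$, and it then reads $1/[L]\le1/[R]$. Thus (b) and (c) are equivalent. Condition (c) excludes $121$ and $212$. Exchanging the digits swaps the roles of $L$ and $R$ and, by the alternating rule, reverses the order. Hence it preserves (c).
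\end{proof}

\begin{lemma}\label{lem:triples}
No element of $\Sigma_3$ contains both $111$ and $222$.
\end{lemma}

\begin{proof}
Suppose that $\underline a\in\Sigma_3$ contains both, and let $w$ be a shortest factor of $\underline a$ that does. Reversing $\underline a$ if necessary, we may assume that $w$ begins with $111$ and ends with $222$. It contains no other three consecutive equal digits, and neither $121$ nor $212$. So $w=1(1122)^r2$ for some $r\ge1$. Cutting at the last $1122$ of $w$ gives
\[
\underline a=L^T\,1122\,R,\qquad L=(2211)^{r-1}1\dots,\qquad R=2\dots.
\]
The word $L$ first differs from $Z=(2211)^\infty$ at position $4r-3$. By Lemma~\ref{lem:criterion} and the alternating rule, $[R]\le[L]<[Z]$. Therefore $R$ first differs from $Z$ at a position $j$ with $1<j\le4r-3$.

If $j$ is even, then $R$ has a $2$ where $Z$ has a $1$. So $4\mid j$ and $R$ contains $212$, which is impossible. If $j$ is odd, then $R$ has a $1$ where $Z$ has a $2$. So $j=4s+1$ with $1\le s<r$, and $\underline a$ contains $2(2211)^s1$. This factor contains $222$ and $111$ and is shorter than $w$, a contradiction.
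\end{proof}

A \emph{block word} is a concatenation, finite or not, of the blocks $1$ and $22$. On block words we define the substitution
\[
\psi:\quad 1\mapsto1,\qquad 22\mapsto1122.
\]

\begin{lemma}\label{lem:substitution}
If $\underline a\in\Sigma_3$ does not contain $222$, then $\underline a=\psi(\underline b)$ for some block word $\underline b\in\Sigma_3$.
\end{lemma}

\begin{proof}
We first observe that, for right-infinite block words $A$ and $B$,
\begin{equation}\label{eq:monotone}
[A]\le[B]\iff[\psi(A)]\le[\psi(B)].
\end{equation}
Indeed, two distinct such words begin with $u\,1$ and $u\,22$ for some finite block word $u$. The image of any infinite block word begins with $11$, so their images begin with $\psi(u)11\,1$ and $\psi(u)11\,2$, respectively. As $|\psi(u)11|$ and $|u|$ have the same parity, the alternating rule gives \eqref{eq:monotone}.

By Lemma~\ref{lem:criterion}(c), every $2$ of $\underline a$ belongs to an occurrence of $1122$. These occurrences cannot overlap, so $\underline a=\psi(\underline b)$ for a block word $\underline b$. In other words, $\underline a$ is obtained from $\underline b$ by inserting $11$ between any two successive blocks $22$. This description is symmetric under reversal, so in checking Lemma~\ref{lem:criterion}(b) it is enough to consider a factorization $\underline b=P^T\,12\,Q$. Here $Q=2R$, where $P$ and $R$ are block words, and
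\[
\underline a=\psi(P)^T\,12\,2\psi(R).
\]
Lemma~\ref{lem:criterion}(b) for $\underline a$ gives $[\psi(P)]\le[2\psi(R)]-1=[\psi(1R)]$. By \eqref{eq:monotone} we get $[P]\le[1R]=[Q]-1$, as required.
\end{proof}

Let $N(m)$ be the number of words of length at most $m$, including the empty word, which are factors of elements of $\Sigma_3$. To bound it, we note that undoing $\psi$ shortens a word considerably unless the word has few blocks $22$, and that few words are of the latter kind.

\begin{proposition}\label{prop:count}
For every $d>0$ there is $m\ge1$ such that $N(m)<2^{dm}$.
\end{proposition}

\begin{proof}
Let $r\ge1$ and let $w$ be a word counted by $N(r^2)$. By Lemmas~\ref{lem:criterion}--\ref{lem:substitution}, after possibly exchanging $1$ and $2$, it is a factor of $\psi(\underline b)$ for some block word $\underline b\in\Sigma_3$. Hence
\[
w=s\,\psi(v)\,t,\qquad |s|,|t|\le3,
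\]
where $v$ is a possibly empty factor of $\underline b$ made of whole blocks. There are at most $2\cdot15^2=450$ choices for the exchange, $s$ and $t$.

If $v$ has at least $r$ blocks $22$, then $|v|\le r^2-2r$, which leaves at most $N((r-1)^2)$ choices for $v$. Otherwise $v$ is determined by its length and the positions of at most $r-1$ blocks $22$, which leaves at most $(r^2+1)^r$ choices. Thus
\[
N(r^2)\le450\,\big(N((r-1)^2)+(r^2+1)^r\big).
\]
Since $N(0)=1$, induction gives $N(r^2)\le900^r(r^2+1)^r$. This is less than $2^{dr^2}$ for large $r$.
\end{proof}

\section{Dimensionality of $k^{-1}(3)$}

We begin with a supply of attainable numbers. The next statement is proved in \cite{MEA} without the restriction to odd exponents, which makes the proof much shorter.

\begin{lemma}\label{lem:attainable}
If $e_1,e_2,\dots$ are odd positive integers tending to infinity, then
\[
x=[0;1^{e_1},2,2,1^{e_2},2,2,\dots]\in A_3.
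\]
\end{lemma}

\begin{proof}
At the digits $1$ we have $\lambda_n(x)<3$. Around a digit $2$, the expansion reads $P^T\,12\,Q$ in one of the two directions. As the position tends to infinity, $[P]\to[1^\infty]$ and $[Q]\to[21^\infty]=[1^\infty]+1$. By \eqref{eq:identity}, $\lambda_n(x)\to3$ along these positions, so $k(x)=3$.

There are infinitely many $i\ge2$ with $e_{i+1}\ge e_i$. For such an $i$, at the first $2$ after $1^{e_i}$ we have
\[
[P]=[1^{e_i-1}22\dots],\qquad [Q]-1=[1^{e_{i+1}+1}22\dots].
\]
These expansions first differ at the odd position $e_i$, so $[P]>[Q]-1$. By \eqref{eq:identity} we have $\lambda_n(x)>3$ at this digit, and \eqref{eq:perron} shows that $x$ is attainable.
\end{proof}

Each case of Theorem~\ref{thm:main} now takes one lemma.

\begin{lemma}\label{lem:infinite}
Let $h$ be a dimension function with $\lim_{\varepsilon\to0}\frac{\log h(\varepsilon)}{\log\varepsilon}=0$. Then $A_3$ does not have $\sigma$-finite $\cH^h$ measure.
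\end{lemma}

\begin{proof}
For each fixed $\ell\ge1$, the hypothesis gives $2^nh(3^{-11n\ell})\to\infty$ as $n\to\infty$. Choose integers $n_3<n_5<n_7<\cdots$ such that $2^nh(3^{-11n\ell})\ge\ell$ for all $n\ge n_\ell$. Put $\ell_n=\ell$ for $n_\ell\le n<n_{\ell+2}$, and $\ell_n=1$ for $n<n_3$. Then $(\ell_n)$ is a nondecreasing sequence of odd integers tending to infinity, and the numbers $\delta_n=3^{-11n\ell_n}$ decrease to $0$ and satisfy
\begin{equation}\label{eq:slow}
h(\delta_n)\ge\ell_n2^{-n}\qquad\text{for }n\ge n_3.
\end{equation}

Choose $e_n\in\{\ell_n,\ell_n+2\}$ by independent tosses of a fair coin. Let $\mu$ be the distribution of $[0;1^{e_1},2,2,1^{e_2},2,2,\dots]$, regarded as an outer measure on $\R$. By Lemma~\ref{lem:attainable}, $\mu(A_3)=1$.

If two outcomes differ within the first $n$ tosses, their expansions differ within the first $n(\ell_n+4)\le5n\ell_n$ digits. By \eqref{eq:far}, the two numbers are then more than $\delta_n$ apart. Hence $\mu(U)\le2^{-n}$ whenever $\diam U<\delta_n$, and in particular points have measure zero. If $\delta_{n+1}\le\diam U<\delta_n$ with $n\ge n_3$, then \eqref{eq:slow} gives
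\[
h(\diam U)\ge h(\delta_{n+1})\ge\ell_{n+1}2^{-n-1}\ge\tfrac12\ell_n\,\mu(U).
\]
Since $(\ell_n)$ is nondecreasing, $h(\diam U)\ge\frac12\ell_n\,\mu(U)$ holds for every $U$ with $\diam U<\delta_n$. Summing over covers, we obtain $\cH^h(E)\ge\frac12\ell_n\,\mu(E)$ for every $E\subset\R$ and every $n\ge n_3$. So each set of finite $\cH^h$ measure is $\mu$-null, and countably many such sets cannot cover $A_3$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $h$ be a dimension function with $\limsup_{\varepsilon\to0}\frac{\log h(\varepsilon)}{\log\varepsilon}>0$. Then $\cH^h(\{x:k(x)\le3\})=0$.
\end{lemma}

\begin{proof}
There is $d>0$ such that $h(\varepsilon)\le\varepsilon^d$ for arbitrarily small $\varepsilon$. Take $m$ from Proposition~\ref{prop:count}, and let $W$ be the set of factors of length $m$ of elements of $\Sigma_3$, so that $|W|<2^{dm}$. By Lemma~\ref{lem:compactness}, the set $\{x:k(x)\le3\}$ is covered by the countably many sets
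\[
E_u=\{[a_0;a_1,\dots,a_n,w_1,w_2,\dots]:w_i\in W\text{ for all }i\},
\]
indexed by the finite prefixes $u=(a_0,\dots,a_n)$.

Fix $u$. Given $\varepsilon<1$ with $h(\varepsilon)\le\varepsilon^d$, let $j$ satisfy $2^{-mj}<\varepsilon\le2^{-m(j-1)}$. By \eqref{eq:close}, the points of $E_u$ with prescribed $w_1,\dots,w_j$ lie in an open interval of length $\varepsilon$. This covers $E_u$ by $|W|^j$ such intervals, and
\[
|W|^jh(\varepsilon)\le2^{dm}\big(|W|\,2^{-dm}\big)^j.
\]
As $\varepsilon\to0$ we have $j\to\infty$, and the right-hand side tends to $0$. Thus $\cH^h(E_u)=0$ for every $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quotient $\log h(\varepsilon)/\log\varepsilon$ is positive for small $\varepsilon$. So the two cases are exhaustive, and in the first the quotient tends to $0$. Since $A_3\subset k^{-1}(3)$, Lemma~\ref{lem:infinite} gives (1) and Lemma~\ref{lem:zero} gives (2). Both sets have infinite measure in the first case and measure zero in the second.
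\end{proof}

\end{document}
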